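\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbf{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\sloppy

\title{The Exact Complexity of Effective Homeomorphism\\ Relative to All Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A computable sequence of effective quasi-Polish spaces determines, for each oracle $A$, the relation of $A$-effective homeomorphism between its members. We prove that the families of equivalence relations arising in this way are exactly the $\Pi^1_1$ families that are monotone under Turing reducibility. We also characterize the families arising from domains, from compact, locally compact and $\sigma$-compact Polish spaces, and from copies of the Baire space. In particular, effective homeomorphism is a complete $\Pi^1_1$ equivalence relation already on computable copies of the Baire space. Moreover, every nonempty upward closed $\Pi^1_1$ set of oracles is the homeomorphism spectrum of two such copies.
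\end{abstract}

\section{Introduction}

For rich classes of computable algebraic structures, computable isomorphism is $\Sigma^0_3$-complete and isomorphism is $\Sigma^1_1$-complete \cite{gn,ffh}. Topological spaces present an additional difficulty, since a code for a map has to be checked at uncountably many points. De Brecht, Kihara and Selivanov \cite[Theorem 6]{bks} showed that effective domains nevertheless behave like algebraic structures. For effective quasi-Polish (EQP-) spaces and effective Polish spaces they proved that effective homeomorphism is $\Pi^1_1$ and homeomorphism is $\Sigma^1_2$, and they asked whether these bounds are sharp. On compact computable Polish spaces, homeomorphism is a complete $\Sigma^1_1$ equivalence relation \cite[Theorem 20.2]{blog}.

In this paper we replace these estimates by a characterization which treats all oracles at once. Given a computable sequence $(X_n)$ of EQP-spaces, the relation ``$X_m$ and $X_n$ are $A$-effectively homeomorphic'' is $\Pi^1_1$ in $(A,m,n)$. It is an equivalence relation for each $A$, and it grows with the Turing degree of $A$. We show that there is no other restriction, even for zero-dimensional computable Polish spaces. If any two indices become equivalent under some oracle, all the spaces can be taken homeomorphic to the Baire space. We prove similar characterizations for the usual compactness classes and for domains.

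For the empty oracle this gives the exact complexity of effective homeomorphism. It is $\Sigma^0_3$ for computably compact, $\Sigma^0_4$ for compact, $\Sigma^0_5$ for locally compact, $\Delta^1_1$ for $\sigma$-compact, and $\Pi^1_1$ for arbitrary computable Polish spaces. The two bounds of \cite{bks} are attained simultaneously, by a single reduction. Control over the other oracles gives information that completeness results do not. For example, an oracle makes all computable copies of the Baire space effectively homeomorphic if and only if it computes every $\Delta^1_2$ set.

The closest earlier results on oracles concern countable structures, where paths through trees have been coded into isomorphisms and automorphisms \cite{mor,ft,tur,cr}; see \cite{lg} for isomorphism spectra. From these works we take the idea of following the action of an isomorphism along a path, and our construction for domains is a variant of theirs. In a zero-dimensional space there are no relations to transmit this action. We use instead compact spaces which absorb one summand only by releasing others. Such failures of cancellation are familiar from countable Boolean algebras \cite{ket}, and we build the examples we need directly. Our copies of the Baire space use a zero-dimensional space that appears connected to weak oracles. A related phenomenon is the $\mathbf\Pi^1_2$-completeness of connectedness, due to Debs and Saint Raymond \cite{ds}.

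Section \ref{prel} fixes notation. In Section \ref{main} we state the main theorem and prove its upper bounds. Sections \ref{trees} and \ref{lab} prepare the basic construction, which is carried out in Section \ref{real} and adapted to compact spaces in Section \ref{cpt}. Sections \ref{dom} and \ref{baire} treat domains and copies of the Baire space. Section \ref{spec} contains applications to spectra.

\section{Preliminaries}\label{prel}

We follow the terminology of \cite{bks}. Oracles are elements of $2^\om$, and $\NN$ is the Baire space. Trees are nonempty subtrees of $\om^{<\om}$, and $[S]$ is the set of paths through $S$. The predecessor of a nonempty string $\tau$ is $\tau^-$. We fix a computable bijection $s\mapsto\#s$ from $\om^{<\om}$ onto $\om$ with $\#s\geq|s|$.

Up to effective homeomorphism, the \emph{EQP-spaces} are the $\Pi^0_2$ subspaces of the Scott domain $P\om$. Equivalently, they are the spaces of ideals $\mathbf I(\prec)$ of c.e.\ transitive relations on $\om$. The \emph{effective Polish spaces} are the $\Pi^0_2$ subspaces of $[0,1]^\om$. The standard numberings of these two classes are $\iota$ and $\mu$. A \emph{c.e.\ domain} is given as $\mathbf I(\prec)$ with $\prec$ c.e.\ and interpolable, i.e., each $\{b\mid b\prec a\}$ is an ideal. It is a \emph{computable algebraic domain} if $\prec$ is a computable partial order.

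A \emph{computable Polish space} is a complete metric space with a dense sequence of \emph{special points} whose distances are uniformly computable. Such a space is uniformly an effective Polish space, and hence an EQP-space. It is \emph{computably compact} if it comes with an algorithm producing finite $2^{-k}$-nets. In a \emph{computable sequence} of spaces of any of these kinds, all the data are given uniformly.

The $A$-computable maps between subspaces of $P\om$ are the restrictions of the enumeration operators $\Gamma^A_k$ relative to $A$. A homeomorphism is \emph{$A$-effective} if it and its inverse are $A$-computable. We write $X\simeq_e^AY$ if there is one, and omit $A$ if $A=\emptyset$. Every homeomorphism is $A$-effective for some $A$. A map which is uniformly $A$-computable on the members of an $A$-c.e.\ open cover is $A$-computable.

We use the following classical facts.
\begin{enumerate}
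\item[(F1)] A $\Delta^1_1$ subset of $\om\times[0,1]^\om$ which is $F_\sigma$ is $\Sigma^0_2(H)$ for some hyperarithmetical $H$ (Louveau \cite{lou}).
\item[(F2)] Every hyperarithmetical set is computable from the unique path of some computable tree \cite[Section II.4]{sacks}.
\item[(F3)] A nonempty zero-dimensional Polish space in which all compact sets have empty interior is homeomorphic to $\NN$ \cite[Theorem 7.7]{kec}.
\item[(F4)] Every nonempty $\Pi^1_1$ subset of $2^\om$ has a $\Delta^1_2$ member \cite[Section 4E]{mos}.
\end{enumerate}

\section{Complexity of relativized homeomorphism}\label{main}

Here we state the characterization, derive its consequences for effective homeomorphism, and prove its easier half.

\begin{definition}
A \emph{monotone family} is a family $\E=(E^A)_{A\in2^\om}$ of equivalence relations on $\om$ such that $A\leq_TB$ implies $E^A\subseteq E^B$. It belongs to a pointclass if $\{(A,m,n)\mid mE^An\}$ does. It is \emph{realized} in a class of spaces if there is a computable sequence $(X_n)$ in the class such that, for all $A,m,n$,
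\[X_m\simeq^A_eX_n\iff mE^An.\]
\end{definition}

The locally compact case needs one more pointclass. We say that $\E$ is in $\Lambda$ if, for some $\Pi^0_3$ set $J\subseteq\om$ and some $\Sigma^0_1(\emptyset')$ predicate $U$,
\[mE^An\iff\exists e\,\forall j\in J\ U(A,m,n,e,j).\]

\begin{theorem}\label{thm}
Let $\E$ be a monotone family.
\begin{enumerate}
\item $\E$ is realized in the EQP-spaces iff it is $\Pi^1_1$. The same holds for the effective Polish spaces and for the zero-dimensional computable Polish spaces.
\item $\E$ is realized in the computable Polish spaces homeomorphic to $\NN$ iff it is $\Pi^1_1$ and $\bigcup_AE^A=\om\times\om$.
\item $\E$ is realized in the $\sigma$-compact computable Polish spaces iff it is $\Sigma^0_3(H)$ for some hyperarithmetical $H$. The same holds for the countable computable Polish spaces.
\item $\E$ is realized in the locally compact computable Polish spaces iff it is in $\Lambda$.
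\item $\E$ is realized in the compact computable Polish spaces iff it is $\Sigma^0_3(\emptyset')$.
\item $\E$ is realized in the computably compact Polish spaces iff it is $\Sigma^0_3$. The same holds for the c.e.\ domains and for the computable algebraic domains.
\end{enumerate}
\end{theorem}

An equivalence relation $E$ on $\om$ \emph{reduces} to $\simeq_e$ on a class if $mEn\Leftrightarrow X_m\simeq_eX_n$ for some computable sequence $(X_n)$ in the class.

\begin{corollary}\label{ladder}
For the following classes of computable Polish spaces, the equivalence relations which reduce to $\simeq_e$ are exactly those in the indicated pointclass.
\begin{center}
\begin{tabular}{l|c}
computably compact spaces & $\Sigma^0_3$\\
compact spaces & $\Sigma^0_4$\\
locally compact spaces & $\Sigma^0_5$\\
$\sigma$-compact spaces; countable spaces & $\Delta^1_1$\\
all spaces; spaces homeomorphic to $\NN$ & $\Pi^1_1$
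\end{tabular}
\end{center}
In particular, $\simeq_e$ is a complete $\Pi^1_1$ equivalence relation in the numberings $\iota$ and $\mu$.
\end{corollary}

\begin{proof}
For the upper bounds put $A=\emptyset$. For the lower bounds in the first four rows, use the constant family $E^A=E$. In the third row, write $mEn$ as $\exists e\forall i\,\langle m,n,e,i\rangle\notin J$ with $J\in\Pi^0_3$, and let $U(A,m,n,e,j)$ say that $j$ is not of the form $\langle m,n,e,i\rangle$. In the last row, let $E^A=E$ for computable $A$ and $E^A=\om\times\om$ otherwise.
\end{proof}

\begin{corollary}
Let $E\subseteq F$ be equivalence relations on $\om$, with $E\in\Pi^1_1$ and $F\in\Sigma^1_2$. There is a computable sequence of zero-dimensional computable Polish spaces such that $X_m\simeq_eX_n$ iff $mEn$, and $X_m$ is homeomorphic to $X_n$ iff $mFn$.
\end{corollary}

\begin{proof}
Write $mFn$ as $\exists B\,P(B,m,n)$ with $P\in\Pi^1_1$. For computable $A$ let $E^A=E$. For other $A$, let $E^A$ be generated by $E$ and the pairs satisfying $\exists B\leq_TA\ P(B,m,n)$. This is a monotone $\Pi^1_1$ family with union $F$.
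\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{thm}]
View the spaces $X_n$ as uniformly $\Pi^0_2$ subsets of $P\om$. The sets
\[G_{mnkl}=\{(A,x)\mid\Gamma^A_k(x)\in X_n\ \wedge\ \Gamma^A_l(\Gamma^A_k(x))=x\}\]
are uniformly $\Pi^0_2$, and $X_m\simeq^A_eX_n$ is equivalent to
\begin{equation}\label{ub}
\exists k,l\ \bigl(\{A\}\times X_m\subseteq G_{mnkl}\ \wedge\ \{A\}\times X_n\subseteq G_{nmlk}\bigr).
\end{equation}
As in \cite{bks}, this condition is $\Pi^1_1$. This settles items 1 and 2.

In a c.e.\ domain, every ideal is a directed union of ideals of the form $\{b\mid b\prec a\}$. Enumeration operators preserve directed unions, and directed unions of ideals are ideals. So the inclusions in (\ref{ub}) need only be tested on these uniformly c.e.\ ideals, and (\ref{ub}) is $\Sigma^0_3$.

In the remaining cases we work in the Hilbert cube, where each $G_{mnkl}$ is an effective intersection of $\Sigma^0_1$ sets. Suppose that $\{(n,x)\mid x\in X_n\}=\bigcup_{j\in J}F_j$, with the $F_j$ uniformly $\Pi^0_1(H)$. By effective compactness of the cube, (\ref{ub}) takes the form $\exists k,l\,\forall j\in J\,\forall i\ U$ with $U\in\Sigma^0_1(H)$. We may take $J=\om$ and $H=\emptyset$ in item 6. In item 3 we take $J=\om$ and a hyperarithmetical $H$, by (F1). The closure in the cube of a c.e.\ set of special points is uniformly $\Pi^0_1(\emptyset')$, which gives item 5.

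For item 4, let $j$ range over pairs $(n,B)$, where $B$ is a basic open ball of $X_n$. Let $F_j$ be the closure of $\{n\}\times B$ in $\om\times[0,1]^\om$, and put $j\in J$ if $B$ is totally bounded. In terms of the special points $x_i$, this means
\[\forall k\,\exists N\,\forall i\ \bigl(x_i\in B\to\exists i'\leq N\ d(x_i,x_{i'})\leq2^{-k}\bigr),\]
so $J$ is $\Pi^0_3$. For $j\in J$ we have $F_j\subseteq\{n\}\times X_n$ by completeness. These sets cover $\{n\}\times X_n$ by local compactness.
\end{proof}

The ``if'' parts are proved in Sections \ref{real}--\ref{baire}.

\section{Tree presentations of monotone families}\label{trees}

In this section we bring the pointclasses of Theorem \ref{thm} to a common form. Let $S$ be a computable tree. We give $\overline S=S\cup[S]$ the metric in which two distinct points have distance $2^{-k}$, where $k$ is the length of their longest common initial segment. This is a computable Polish space whose isolated points are the nodes of $S$. We say that $\E$ is \emph{defined over} $S$ if, for some $\Sigma^0_1$ predicate $U$,
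\[mE^An\iff\exists e\,\forall x\in[S]\ U(A,m,n,e,x).\]
For a tree $S_0$, let $\om*S_0=\{\emptyset\}\cup\{j^\frown s\mid j\in\om,\ s\in S_0\}$.

\begin{lemma}\label{over}
\begin{enumerate}
\item Every $\Pi^1_1$ family is defined over $\om^{<\om}$.
\item If $H$ is hyperarithmetical, every $\Sigma^0_3(H)$ family is defined over $\om*S_0$ for a computable tree $S_0$ with a unique path. For $H=\emptyset'$ we can take $S_0$ finitely branching, and for $H=\emptyset$ we can take $S_0=\{0^k\mid k\in\om\}$.
\item Every family in $\Lambda$ is defined over some $S$ with $\overline S$ locally compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is the usual normal form. For item 2, write the family as $\exists e\forall j\,U$ with $U\in\Sigma^0_1(H)$. If the unique path $g$ of $S_0$ computes $H$, then both $j$ and $H$ can be read from $j^\frown g$. So the first claim follows from (F2), and the case $H=\emptyset$ is clear.

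Given uniformly c.e.\ sets $V_i$, enumerated at stages $1,2,\dots$, consider the tree of all $s$ such that, for each $i<|s|$:
\begin{itemize}
\item $s(i)$ is $0$ or a stage at which a new number enters $V_i$;
\item no new number enters $V_i$ at a stage $t$ with $s(i)<t\leq|s|$.
\end{itemize}
If all $V_i$ are finite, this computable tree is finitely branching and has a unique path, which lists the last stages. Otherwise it has no path. Taking $V_i=\{i\}\cap\emptyset'$ completes item 2.

For item 3, choose c.e.\ sets $V^j_i$ uniformly so that $V^j_{2i}=\{i\}\cap\emptyset'$, and so that $j\in J$ iff all $V^j_{2i+1}$ are finite. Let $S_j$ be the associated tree, and let $S=\{\emptyset\}\cup\bigcup_jj^\frown S_j$. Each $\overline{S_j}$ is compact or discrete, so $\overline S$ is locally compact. There is one path of $S$ beginning with $j$ if $j\in J$, and none otherwise. All paths compute $\emptyset'$ in the same way, so the family is defined over $S$.
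\end{proof}

\begin{lemma}\label{loc}
Let a monotone family $\E$ be defined over $S$. For $a<b$ there are trees $T_{ab}(p)\subseteq S$, computable uniformly in $a,b$ and $p\in2^\om$, and uniformly computable maps $\ell_{ab}:2^{<\om}\to S$ with the following properties.
\begin{enumerate}
\item $aE^Ab$ iff $[T_{ab}(p)]=\emptyset$ for some $p\leq_TA$.
\item Every $\ell_{ab}(p\res k)$ lies in $T_{ab}(p)$, and every $s\in T_{ab}(p)$ with $|s|\geq b$ is of this form.
\item If $\ell_{ab}(\tau)=s\neq\emptyset$, then $b\leq|s|$ and $|\tau|=\#s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement ``$p=0^e1^\frown B$ for some $e,B$ such that $U(B,a,b,e,x)$'' is $\Sigma^0_1$. Write it as $\exists k\,R(a,b,p\res k,x\res k)$, where $R$ is computable and false on empty strings. Put
\[T_{ab}(p)=\{s\in S\mid\forall k\leq|s|\ \neg R(a,b,p\res k,s\res k)\}.\]
If $[S]=\emptyset$, both sides of item 1 are true. Otherwise, $[T_{ab}(p)]=\emptyset$ iff $p=0^e1^\frown B$ with $e$ witnessing $aE^Bb$, and item 1 follows from monotonicity.

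Given $\tau$, let $s$ be the string with $\#s=|\tau|$. Since $|s|\leq|\tau|$, the string $\tau$ decides whether $s\in T_{ab}(p)$ for $p\supset\tau$. Put $\ell_{ab}(\tau)=s$ if the answer is yes and $|s|\geq b$, and put $\ell_{ab}(\tau)=\emptyset$ otherwise.
\end{proof}

\section{Labelled spaces}\label{lab}

It is convenient to work first with spaces whose isolated points carry labels. Here we show how to remove the labels, and then describe the building blocks of the construction.

A \emph{marked space} is a computable Polish space in which the isolated points are dense, together with a computable list $(x_k)_{k\in I}$ of them without repetitions and computable rationals $0<r_k\leq2^{-k}$. We require that $I\subseteq\om$ is computable and that $d(x_k,y)>r_k$ for $y\neq x_k$. Thus the sets $\{x_k\}$ are uniformly decidable. A \emph{labelled space} is a marked space with a computable assignment of labels from $\om$ to the isolated points. An \emph{isomorphism} is a homeomorphism that preserves labels.

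Let $X$ be marked, and let $(Y_k)_{k\in I}$ be a computable sequence of computable Polish spaces with distinguished computable points. We \emph{substitute} $Y_k$ for $x_k$ as follows. Replace $x_k$ by a copy of $Y_k$, called a \emph{fibre}, with the metric $r_k\min(1,d_{Y_k})$. Let $\pi$ be the projection onto $X$, and put $d(y,y')=d(\pi y,\pi y')$ whenever $\pi y\neq\pi y'$. The result is a computable Polish space. The map $\pi$ is computable, and so is its section $\eta$ which selects the distinguished points.

Substitution preserves being countable, zero-dimensional, marked or labelled, if the $Y_k$ have the same property. Since $r_k\leq2^{-k}$, the preimage of a compact set is compact whenever the fibres over it are. For the same reason substitution preserves computable compactness. Substitution in a discrete space gives the sum $\bigoplus_kY_k$. Substitution in a convergent sequence gives a space $\Lim_kY_k$; we call the limit of the sequence its \emph{apex}.

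For a labelled space $X$ and a computable sequence $K=(K_i)$, let $X[K]$ be obtained by substituting $K_i$ for each point with label $i$. Two choices of $K$ will be used to remove labels. The \emph{cubes} are $K_i=[0,1]^{i+2}$. The \emph{fans} are $K_i=\Lim_k\bigoplus_{l\in\om}O_i$, where $O_0$ is a point and $O_{i+1}=\Lim_kO_i$. The distinguished point of a fan is its apex. It has Cantor--Bendixson rank $i+1$, and it is the only point of the fan without a compact neighbourhood.

\begin{lemma}\label{remove}
Let $X,X'$ be labelled spaces. If there is an $A$-effective isomorphism from $X$ to $X'$, then $X[K]\simeq^A_eX'[K]$. The converse holds for the fans. It also holds for the cubes, provided that no component of $X$ or $X'$ is homeomorphic to one of them.
\end{lemma}

\begin{proof}
An isomorphism $h$ lifts to a bijection $\hat h$ which acts as the identity of $K_i$ between corresponding fibres. To approximate $\hat h(y)$ within $2^{-N}$, decide whether $h\pi(y)$ is an isolated point of index at most $N$. If it is, find the fibre containing $y$ and compute $\hat h(y)$ directly. If it is not, $\hat h(y)$ is within $2^{-N}$ of $\eta h\pi(y)$. The inverse is treated in the same way.

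Conversely, let $g:X[K]\to X'[K]$ be an $A$-effective homeomorphism. For the cubes, the fibres with label $i$ are exactly the components homeomorphic to $[0,1]^{i+2}$. So $g$ maps fibres onto fibres with the same label. For the fans, the points without a compact neighbourhood form the closure of the set of distinguished points, which is $\eta(X)$. So $g$ maps $\eta(X)$ onto $\eta(X')$. The label of an isolated point of $\eta(X)$ is determined by its rank in $X[K]$. In both cases $\pi g\eta$ and $\pi g^{-1}\eta$ are mutually inverse $A$-computable isomorphisms.
\end{proof}

For an infinite computable $L\subseteq\om$, the \emph{ray} $R(L)$ is a convergent sequence with exactly one isolated point for each label in $L$. A \emph{tip of type $L$} is a non-isolated point with a clopen neighbourhood isomorphic to $R(L)$. Types are taken modulo finite sets. They are then well defined and preserved by isomorphisms.

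Let $L$ be the disjoint union of infinite computable sets $L',L''$. Let $k\in\om$, and put $\rho_i=\max(0,i+1-k)$. The \emph{converter} $C^k(L',L'')$ has isolated points $(c,i)$, labelled $i$, for $i\in L$ and integers $c$ with $0<|c|\leq\rho_i$. For $c<0$, the points $(c,i)$ converge to one tip. For $c>0$, those with $i\in L'$ converge to one tip and those with $i\in L''$ to another. The points $(c,i)$ and these tips form \emph{column $c$}. The converter is the compact space
\[\Lim_{c\geq1}\bigl(\text{column }{-c}\ \oplus\ \text{column }c\bigr).\]

\begin{lemma}\label{conv}
For $C=C^k(L',L'')$ there is, uniformly, an effective isomorphism
\[C\oplus R(L)\to C\oplus R(L')\oplus R(L'').\]
If $k=0$, it maps $R(L)$ into $C$.
\end{lemma}

\begin{proof}
On each side, regard the additional rays as column $0$. Send $(c,i)$ to $(c-1,i)$ if $c>-\rho_i$, and send $(-\rho_i,i)$ to $(\rho_i,i)$. This is a label-preserving bijection of the isolated points. It moves column $c$ to column $c-1$, apart from a computable finite set. The columns with two tips are those with $c\geq1$ on the left and those with $c\geq0$ on the right. Hence the map extends effectively to the tips. Since $|c|$ changes by at most $1$, it also extends effectively to the apex. The same applies to its inverse. If $k=0$, then all $\rho_i$ are positive, so column $0$ goes into column $-1$.
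\end{proof}

The next lemma limits what a converter can do. We write $\chi_L$ for the characteristic function of $L$, and $=^*$ for equality at all but finitely many arguments.

\begin{lemma}\label{cons}
Let $h:X\to X'$ be an isomorphism. Let $C$ be a common compact open labelled subspace of $X$ and $X'$ in which each label occurs finitely often. Suppose that $h$ fixes every point of $C$ which is neither isolated nor a tip. Then $C\setminus h^{-1}(C)$ and $C\setminus h(C)$ contain finitely many tips. If $d_C(L)$ is the number of tips of type $L$ in the first set minus their number in the second, then
\[\sum_Ld_C(L)\,\chi_L=^*0.\]
\end{lemma}

\begin{proof}
Both sets are compact and open, and they consist of isolated points and tips. So each is a disjoint union of finitely many rays and a finite set. Their complements in $C$ are isomorphic via $h$. Since each label occurs finitely often in $C$, it occurs equally often in the two sets.
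\end{proof}

\section{Realizing families by Polish spaces}\label{real}

Here we prove items 1, 3 and 4 of Theorem \ref{thm}. Fix a monotone family $\E$ defined over $S$, and take $T_{ab}$ and $\ell_{ab}$ from Lemma \ref{loc}.

The idea is as follows. The spaces $X_m$ and $X_n$ differ in a single ray. Exchanging one of these rays for the other releases a third ray, which must travel forever through a binary tree of converters. At each step it leaves a by-product that can only be put in a prescribed store. The stores are placed along $S$, so that the resulting bijection is continuous exactly when the path $p$ of the ray satisfies $[T_{mn}(p)]=\emptyset$.

Formally, identify the set of labels computably with $\om\times3^{<\om}$. For $a<b$ and binary strings $\sigma$ and $\tau\neq\emptyset$, put
\begin{gather*}
Q_a=\{(j,\xi)\mid j\geq a\},\qquad
L_{ab\sigma}=\{(j,\xi)\mid a\leq j<b,\ \sigma\subseteq\xi\},\\
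W_{ab\tau}=L_{ab\tau^-}\setminus L_{ab\tau}.
\end{gather*}
These sets are infinite and have pairwise distinct types; the third digit keeps the sets $W$ apart from the sets $L$. We have $Q_a=Q_b\sqcup L_{ab\emptyset}$, and the functions $\chi_{Q_a}$ are linearly independent modulo $=^*$. Define
\begin{align*}
C_{ab\emptyset}&=C^b(Q_b,L_{ab\emptyset}), & M&=\Lim_{a<b}C_{ab\emptyset},\\
C_{ab\tau}&=C^0(L_{ab\tau},W_{ab\tau}), & D_{ab\tau}&=\Lim_kR(W_{ab\tau}).
\end{align*}
The label $i\in\om$ occurs in $C_{ab\emptyset}$ only if $b\leq i$, so each label occurs finitely often in $M$. We call $D_{ab\tau}$ a \emph{store}. Shifting its rays gives an effective isomorphism $D_{ab\tau}\oplus R(W_{ab\tau})\to D_{ab\tau}$.

Let $Y$ be obtained from $\overline S$ by substituting, for each node $s$, the sum of one point with label $0$ and all stores $D_{ab\tau}$ with $\ell_{ab}(\tau)=s$. Put
\[X_n=R(Q_n)\oplus M\oplus\bigoplus_{a<b,\ \tau\neq\emptyset}C_{ab\tau}\ \oplus\ Y.\]
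The \emph{pieces} of $X_n$ are $R(Q_n)$, $M$, the spaces $C_{ab\tau}$ and $D_{ab\tau}$ for $\tau\neq\emptyset$, and the added single points. They are uniformly decidable clopen sets. The remaining points are those of $[S]$. These are not tips, because points with label $0$ accumulate at them.

\begin{lemma}\label{forth}
If $mE^An$, there is an $A$-effective isomorphism $X_m\to X_n$.
\end{lemma}

\begin{proof}
We may assume $m<n$. Choose $p\leq_TA$ such that $T=T_{mn}(p)$ has no path. Let $R_k$ be an auxiliary copy of $R(L_{mn,p\res k})$. For $k\geq1$ let $P_k=C_{mn,p\res k}\oplus D_{mn,p\res k}$. By Lemma \ref{conv} and the shift of the stores, there are uniformly $p$-effective isomorphisms
\begin{align*}
g_0&:R(Q_m)\oplus M\to R(Q_n)\oplus M\oplus R_0,\\
g_k&:R_{k-1}\oplus P_k\to P_k\oplus R_k\qquad(k\geq1),
\end{align*}
with $g_k(R_{k-1})\subseteq P_k$. If $x\in X_m$ lies in the domain of $g_k$, put $h(x)=g_{k+1}g_k(x)$ when $g_k(x)\in R_k$, and $h(x)=g_k(x)$ otherwise. Let $h$ be the identity elsewhere.

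This is a label-preserving bijection onto $X_n$. Its inverse is $g_0^{-1}$ on $R(Q_n)\oplus M$. On $P_k$ the inverse is $g_k^{-1}$, followed by $g_{k-1}^{-1}$ if the value lies in $R_{k-1}$. Thus $h$ and $h^{-1}$ are uniformly $p$-computable on the pieces.

For $s\in S\setminus T$, consider the open part of $Y$ lying over the extensions of $s$. By Lemma \ref{loc}(2) it contains none of the stores $D_{mn,p\res k}$, so $h$ and $h^{-1}$ are the identity there. These open sets can be enumerated from $p$, and they cover $[S]$ because $[T]=\emptyset$. Hence $h$ and $h^{-1}$ are $p$-computable.
\end{proof}

\begin{lemma}\label{back}
If there is an $A$-effective isomorphism $h:X_m\to X_n$, then $mE^An$.
\end{lemma}

\begin{proof}
We may assume $m\neq n$.

\emph{Step 1: $h$ fixes the apexes of the converters and of $M$.}
Say that a type accumulates at $x$ if $x$ is a limit of distinct tips of that type. Each type occurs in only finitely many pieces, so no type accumulates outside the pieces. One type accumulates at the apex of a store, and infinitely many at the apex of $M$. At the apex of a converter, exactly its three types accumulate, and different converters have different triples. No type accumulates at any other point. Hence $h$ fixes the apex of each converter. By continuity it fixes the apex of $M$.

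\emph{Step 2: $h$ determines a flow.}
By Step 1, Lemma \ref{cons} applies to $M$ and to each $C=C_{ab\tau}$ with $\tau\neq\emptyset$. For the latter it gives
\[d_C(L_{ab\tau})=d_C(W_{ab\tau})=-d_C(L_{ab\tau^-}).\]
Call this integer $c_{ab}(\tau)$. Put $c_{ab}(\emptyset)=d_M(L_{ab\emptyset})$; only finitely many of these numbers are nonzero.

The tips of type $L_{ab\sigma}$ lie in three pieces. These are $C_{ab,\sigma0}$, $C_{ab,\sigma1}$, and either $C_{ab\sigma}$ or, if $\sigma=\emptyset$, the piece $M$. Only finitely many of these tips change piece under $h$, and each of them leaves one piece and enters another. Hence the three numbers $d_C(L_{ab\sigma})$ sum to $0$, that is,
\begin{equation}\label{flow}
c_{ab}(\sigma)=c_{ab}(\sigma0)+c_{ab}(\sigma1).
\end{equation}
Outside $M$, the only tip of some type $Q_a$ is the tip of $R(Q_m)$ in $X_m$, and the tip of $R(Q_n)$ in $X_n$. So $d_M(Q_n)=1$, $d_M(Q_m)=-1$, and $d_M(Q_a)=0$ for all other $a$. Lemma \ref{cons} for $M$ now reads
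\begin{equation}\label{root}
\chi_{Q_m}-\chi_{Q_n}=^*\sum_{a<b}c_{ab}(\emptyset)\,(\chi_{Q_a}-\chi_{Q_b}).
\end{equation}

\emph{Step 3: the flow is $A$-computable.}
Let $\tau\neq\emptyset$. Running the algorithms for $h$ and $h^{-1}$ on the apex of $C_{ab\tau}$, we find $N$ such that both maps send all its columns with $|c|>N$ into $C_{ab\tau}$. For each of the finitely many remaining tips, we decide whether its images under $h$ and $h^{-1}$ lie in $C_{ab\tau}$. This computes $c_{ab}(\tau)$. Consequently, if $c_{ab}(\emptyset)\neq0$, then by (\ref{flow}) there is $p\leq_TA$ with $c_{ab}(p\res k)\neq0$ for all $k$.

\emph{Step 4: for such $p$, the tree $T_{ab}(p)$ has no path.}
Suppose that $x$ is a path. By Lemma \ref{loc}, for $j\geq b$ there are distinct nonempty $\tau_j\subset p$ with $\ell_{ab}(\tau_j)=x\res j$. Tips of type $W_{ab\tau_j}$ occur only in $C_{ab\tau_j}$ and $D_{ab\tau_j}$. Since $c_{ab}(\tau_j)\neq0$, one of $h,h^{-1}$ sends some $u_j\in D_{ab\tau_j}$ into $C_{ab\tau_j}$. The same map does so for infinitely many $j$. Now $u_j\to x$, whereas points taken from distinct summands $C_{ab\tau_j}$ have no convergent subsequence. This contradicts continuity.

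By Lemma \ref{loc}(1), we conclude that $c_{ab}(\emptyset)\neq0$ implies $aE^Ab$. Apply to (\ref{root}) the linear functional which sends $\chi_{Q_a}$ to $1$ if $aE^Am$, and to $0$ otherwise. The right side vanishes, so $nE^Am$.
\end{proof}

\begin{proof}[Proof of items 1, 3 and 4 of Theorem \ref{thm}]
Take $S$ from Lemma \ref{over}. The labelled spaces $X_n$ are zero-dimensional. By Lemmas \ref{remove}, \ref{forth} and \ref{back}, the spaces $X_n[K]$ realize $\E$, both for the fans and for the cubes.

For item 1 use the fans, which give zero-dimensional spaces. For item 3 use the fans again. Here $[S]$ is countable, and hence so are the spaces. For item 4 use the cubes. By Lemma \ref{loc}(3), the fibre of $Y$ over a nonempty node is a finite sum of compact spaces. The fibre over the root is clopen and locally compact. Since $\overline S$ is locally compact, so are $Y$, $X_n$ and $X_n[K]$.
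\end{proof}

\section{Realizing families by compact spaces}\label{cpt}

Here we prove item 5 and the first assertion of item 6. We use the same pieces in a different arrangement. In a compact space the travelling ray has to move in small steps, so we hand it along chains of spare rays placed over a connected set.

By Lemma \ref{over}(2), $\E$ is defined over $S=\om*S_0$, where $S_0$ is finitely branching and has a unique path. For nonempty $s\in S$, choose computably nondegenerate closed rational intervals $I_s$. We require that $I_{\langle j\rangle}\subseteq(2^{-j-1},2^{-j})$, and that the intervals of the children of $s$ are disjoint and lie in the interior of the right third of $I_s$. Let $z_s$ be the midpoint of $I_s$, and let $z_\emptyset=0$. Note that $z_t\in I_s$ only if $t\supseteq s$, and that $z_t$ lies in the middle third of $I_s$ only if $t=s$.

By K\"onig's lemma, the closure $F$ of $\{z_s\mid s\in S\}$ consists of the points $z_s$ and the points $z_x=\lim_jz_{x\res j}>0$ for $x\in[S]$. So $F$ is countable and compact. Let $V\subseteq\RR^2$ be the union of the segments from the vertex $(0,1)$ to the points $(z,0)$, $z\in F$. Put
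\[B=V\cup\{(-z,0)\mid z\in F\}.\]
This is a compact computable Polish space. Its only nondegenerate component is $V$, and $V$ has a cut point.

For $a<b$ and $\tau\neq\emptyset$, write $s=\ell_{ab}(\tau)$ and $t=\ell_{ab}(\tau^-)$. We assign the following \emph{pieces with subscript $ab\tau$} to points of $B$.
\begin{itemize}
\item $C_{ab\tau}$ is assigned to $(z_s,0)$, and $D_{ab\tau}$ to $(-z_s,0)$.
\item Choose computably a finite chain of points of $V$ leading from $(z_t,0)$ through the vertex to $(z_s,0)$, with steps of length at most $2^{-|\tau|}$. Its intermediate points are to lie in the open upper half-plane. A copy of $R(L_{ab\tau^-})$ is assigned to each intermediate point.
\end{itemize}
Also assign infinitely many one-point pieces with label $0$ to each special point of $B$. List all these pieces computably as $Y_0,Y_1,\dots$, so that those with subscript $ab\tau$ have indices at least $|\tau|$. Let $y_r\in B$ be the point to which $Y_r$ is assigned. The set
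\[B^*=(B\times\{0\})\cup\{(y_r,2^{-r})\mid r\in\om\}\subseteq\RR^3\]
is a compact marked space. Substitute $Y_r$ for $(y_r,2^{-r})$, call the result $Y^*$, and put $X^*_n=R(Q_n)\oplus M\oplus Y^*$.

\begin{lemma}\label{compact}
There is an $A$-effective isomorphism $X^*_m\to X^*_n$ iff $mE^An$.
\end{lemma}

\begin{proof}
Given an isomorphism, follow the proof of Lemma \ref{back}. Each ray in a chain has one tip, so it loses and gains equally many tips and contributes nothing to (\ref{flow}). Steps 1--3 therefore go through. In Step 4, the points $u_j$ converge to $(-z_x,0,0)$, while their images, along a subsequence, converge to $(z_x,0,0)$. The first point is a component by itself, and the second lies in $V\times\{0\}$. No homeomorphism maps the first to the second. The rest of the proof is unchanged.

Conversely, take $m<n$, $p$ and $T$ as in Lemma \ref{forth}. Let $P_k$ now include the rays of the chain with subscript $mn,p\res k$. Modify $g_k$ so that it moves $R_{k-1}$ onto the first ray of the chain, moves each ray onto the next, and feeds the last one into the converter. Define $h$ as before. It is a label-preserving bijection, and $h,h^{-1}$ are uniformly $p$-computable on the pieces. Within $Y^*$, they move only points of the sets $P_k$.

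Let $k\geq2$ and $s_k=\ell_{mn}(p\res k)\in T$. Each of $h,h^{-1}$ moves the points of the chain in $P_k$ by at most $2^{2-k}$. It moves the points of the converter and the store by at most $2z_{s_k}+2^{2-k}$.

Given a rational $\varepsilon>0$, consider the open upper half-plane and the sets $\{(u,v)\mid|u|\in I\}$, where $I$ is one of the following:
\begin{itemize}
\item the interval $[0,\varepsilon/4)$;
\item the open middle third of $I_s$, for nonempty $s\in S$;
\item the interior of $I_s$, for $s\in S\setminus T$.
\end{itemize}
These open sets can be enumerated from $p$, and they cover $B$ because $[T]=\emptyset$. No converter or store lies over the upper half-plane. If $z_{s_k}\in I$, then $2z_{s_k}<\varepsilon/2$ in the first case and $k=\#s$ in the second, while the third case is impossible.

So, for each set $O$ in this cover, we can compute a finite list of pieces outside which all points over $O$ are moved by less than $\varepsilon$. Choose $\delta>0$ below the third coordinates of these pieces. Then $h$ and $h^{-1}$ are within $\varepsilon$ of the identity on the open part of $Y^*$ lying over $O\times[0,\delta)$. These open parts and the pieces cover the space. Hence $p$ computes $h$ and $h^{-1}$ to any precision.
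\end{proof}

Now substitute the cubes in $X^*_n$. Lemma \ref{remove} applies because $V$ has a cut point. By Lemma \ref{compact}, the resulting compact spaces realize $\E$, which proves item 5. If $S_0=\{0^k\mid k\in\om\}$, then finite nets can be computed for $F$, $B$ and $B^*$. The pieces and the cubes are uniformly computably compact, and hence so are the resulting spaces. This proves the first assertion of item 6.

\section{Realizing families by domains}\label{dom}

To finish item 6, we realize a monotone $\Sigma^0_3$ family $\E$ by computable algebraic domains. We use a variant of the coding of trees into automorphisms \cite{mor,tur}.

Write $aE^Ab$ as $\exists e\forall j\exists k\,R(a,b,e,j,A\res k)$ with $R$ computable. For $a<b$, let $T_{ab}$ now be a uniformly computable tree whose paths code the triples $(e,B,f)$ with $\forall j\,R(a,b,e,j,B\res f(j))$. By monotonicity, $aE^Ab$ iff $A$ computes a path of $T_{ab}$.

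Let $G_0$ be the $\mathbb Z_2$-vector space with basis $\{v_n\mid n\in\om\}$. Let $G_{i+1}$ have basis $\{(a,b,s)\mid a<b,\ s\in T_{ab},\ |s|=i\}$. Define linear maps $\partial:G_{i+1}\to G_i$ by $\partial(a,b,\emptyset)=v_a+v_b$ and $\partial(a,b,s)=(a,b,s^-)$ for $s\neq\emptyset$. Let $\mathcal A_n$ be the computable structure on the disjoint union of the $G_i$ with the following binary relations: the graph of each translation of each $G_i$, the graph of $\partial$, and $\{(v_n,v_n)\}$.

The isomorphisms $\mathcal A_m\to\mathcal A_n$ are exactly the maps which translate each $G_i$ by some $c_i$, where $c_0=v_m+v_n$ and $\partial c_{i+1}=c_i$. A path $x$ of $T_{mn}$ gives the solution $c_{i+1}=(m,n,x\res i)$. Conversely, let $(c_i)$ be an $A$-computable solution. If $(a,b,s)$ occurs in $c_{i+1}$, then some $(a,b,s^\frown j)$ occurs in $c_{i+2}$. So $aE^Ab$ for every $(a,b,\emptyset)$ occurring in $c_1$. Since $\partial c_1=v_m+v_n$, it follows that $mE^An$.

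List the relations of $\mathcal A_n$ as $R_0,R_1,\dots$, in the same order for all $n$. Form a computable partial order $\leq_n$ whose minimal elements are the elements of $\mathcal A_n$. For each true $R_j(u,v)$, it has a new chain $w_0<\dots<w_{j+1}$ with $u<w_0$ and $v<w_1$. These chains are the connected components of the non-minimal part, and each determines its triple $(j,u,v)$. Thus isomorphisms of the structures and of the orders correspond computably to each other.

An $A$-computable order isomorphism induces an $A$-effective homeomorphism of the spaces of ideals. Conversely, an $A$-effective homeomorphism $f$ restricts to an order isomorphism of the principal ideals, which are the compact elements. This restriction is $A$-computable, since $f({\downarrow}u)={\downarrow}v$ iff $v\in f({\downarrow}u)$ and $u\in f^{-1}({\downarrow}v)$. Hence the domains $\mathbf I(\leq_n)$ realize $\E$.

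\section{Realizing families by copies of the Baire space}\label{baire}

It remains to prove item 2. Call a space \emph{$A$-connected} if it is not the union of two disjoint nonempty $A$-c.e.\ open sets. We shall replace the isolated points of our spaces by a copy of $\NN$ which is $A$-connected for all the oracles that matter.

\begin{lemma}\label{fake}
Let $\mathcal S\subseteq2^\om$ be a nonempty $\Pi^1_1$ set, closed upward under $\leq_T$. There is a computable Polish space $Z$, homeomorphic to $\NN$, which is $A$-connected for every $A\notin\mathcal S$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the computable embedding of $2^\om$ into the irrationals given by continued fractions with digits $1$ and $2$. Put
\[G=\RR\setminus(\QQ+\kappa(2^\om)),\qquad P=\QQ+\kappa(\mathcal S).\]
Then $G$ is a $\Pi^0_2$ set containing $\QQ$, and $P$ is a dense $\Pi^1_1$ set disjoint from $G$. Any oracle which computes a member of $P$ lies in $\mathcal S$. Choose a $\Pi^0_1$ set $N\subseteq\RR\times\NN$ whose projection is $\RR\setminus P$. Regarding $\NN$ as a $\Pi^0_1$ subset of $\RR^\om$, define
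\[Z=\{x\in\RR^\om\mid\forall i\ (x_i\in G\ \vee\ (x_i,(x_{i+1},x_{i+2},\dots))\in N)\}.\]
This is a $\Pi^0_2$ set, and $\QQ^\om\subseteq Z\subseteq(\RR\setminus P)^\om$. If $\bar q$ is a rational tuple and $t\notin P$, then $(\bar q,t)$ extends to a point of $Z$: append any $w$ with $(t,w)\in N$.

Write $Z=\bigcap_j\{x\mid f_j(x)>0\}$ with uniformly computable $f_j:\RR^\om\to\RR$. The map $x\mapsto(x,(1/f_j(x))_j)$ is an effective homeomorphism onto a closed subset of $\RR^\om\times\RR^\om$. It makes $Z$ a computable Polish space, with the eventually zero rational sequences as special points. Since $P$ is dense, $Z$ is zero-dimensional. Since $Z$ is dense in $\RR^\om$, a compact set with interior in $Z$ would have interior in $\RR^\om$, which is impossible. By (F3), $Z$ is homeomorphic to $\NN$.

Let $A\notin\mathcal S$, and suppose that $A$-c.e.\ open sets $U,V\subseteq\RR^\om$ partition $Z$ into two nonempty parts. By density, $U\cap V=\emptyset$. Call a rational tuple $\bar q$ \emph{split} if it has extensions in both $U$ and $V$. The empty tuple is split. We claim that every split tuple $\bar q$ has a split extension by one coordinate.

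Let $U'$ be the set of $t\in\RR$ such that $(\bar q,t)$ has an extension in $U$, and define $V'$ likewise. These are nonempty $A$-c.e.\ open sets which cover $\RR\setminus P$, and in particular $\QQ$. Suppose that they are disjoint. Then $A$ decides which of them contains a given rational. Bisection, starting from one rational in each, produces an $A$-computable real in the closure of both sets. This real lies in neither set, so it lies in $P$, contradicting $A\notin\mathcal S$. Hence $U'\cap V'$ is nonempty and contains a rational. This proves the claim.

By iteration we obtain $x\in\QQ^\om\subseteq Z$ all of whose initial segments are split. It lies in the closures of both $U$ and $V$, and hence in neither set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{thm}]
The set $\mathcal S=\{A\mid E^A=\om\times\om\}$ is $\Pi^1_1$ and upward closed. It is nonempty, since we can join one oracle for each pair $(m,n)$. Take $Z$ from Lemma \ref{fake}. The proof of item 1 realizes $\E$ by zero-dimensional marked spaces $X'_n$. Give all their isolated points the same label, and substitute $Z$ for each of these points to obtain $X'_n[Z]$.

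These spaces are zero-dimensional. Their fibres are open and have dense union, so all their compact subsets have empty interior. By (F3), they are homeomorphic to $\NN$. If $mE^An$, then $X'_m[Z]\simeq^A_eX'_n[Z]$ by Lemma \ref{remove}.

Conversely, let $g:X'_m[Z]\to X'_n[Z]$ be an $A$-effective homeomorphism. If $A\in\mathcal S$, then $mE^An$ by definition. Otherwise every fibre is $A$-connected. The image of a fibre is open, so it meets some fibre of the other space. It is contained in that fibre, because fibres are decidable clopen sets. The same holds for $g^{-1}$, so $g$ maps fibres onto fibres. Hence $\pi g\eta$ is an $A$-effective homeomorphism $X'_m\to X'_n$, and $mE^An$.
\end{proof}

\section{Homeomorphism spectra}\label{spec}

We finish with two applications. By analogy with isomorphism spectra \cite{lg}, call $\{A\mid X\simeq^A_eY\}$ the \emph{homeomorphism spectrum} of the pair $X,Y$.

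\begin{corollary}\label{sp}
A set $\mathcal S\subseteq2^\om$ is the homeomorphism spectrum of a pair of EQP-spaces iff it is $\Pi^1_1$ and closed upward under $\leq_T$. If such a set is nonempty, both spaces can be taken to be computable Polish spaces homeomorphic to $\NN$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm} to the family in which $E^A$ is $\om\times\om$ for $A\in\mathcal S$ and is equality otherwise.
\end{proof}

For instance, two computable copies of $\NN$ can be effectively homeomorphic relative to exactly the noncomputable oracles, or exactly the oracles $A$ with $\om_1^A>\om_1^{CK}$. The other items of Theorem \ref{thm} describe the spectra in their classes in the same way.

\begin{corollary}
All computable Polish spaces homeomorphic to $\NN$ are $A$-effectively homeomorphic to each other iff $A$ computes every $\Delta^1_2$ subset of $\om$. There is no least Turing degree with this property.
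\end{corollary}

\begin{proof}
The spectrum of two such spaces is a nonempty $\Pi^1_1$ set, so it has a $\Delta^1_2$ member by (F4). This proves one direction. For the other, let $B$ be $\Delta^1_2$. Then $\{B\}$ is $\Sigma^1_2$, so it is the projection of a $\Pi^1_1$ subset of $2^\om\times2^\om$. The oracles which compute a member of that subset form a nonempty upward closed $\Pi^1_1$ set, and each of them computes $B$. Now apply Corollary \ref{sp}.

Finally, the $\Delta^1_2$ degrees form a countable ideal closed under the jump. By the exact pair theorem \cite{spe}, this ideal has no least upper bound.
\end{proof}

\end{document}
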